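\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^N_+}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{corol}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}

\begin{document}

\title{\bf\Large Liouville theorems in a half-space for parabolic Lane-Emden systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.} We prove that the parabolic Lane-Emden system
$$
\partial_t u-d_1\Delta u=v^p,\qquad \partial_t v-d_2\Delta v=u^q
$$
has no positive ancient solution in a half-space which vanishes on the boundary and is bounded on finite strips. This holds in every dimension, for all $d_1,d_2>0$, and for all $p,q>0$ with $pq>1$. One exponent may thus be less than one, so that the nonlinearity is neither convex nor Lipschitz. The result extends to cyclic systems with any number of components and more general nonlinearities. For equal diffusions we also exclude solutions which are monotone in the normal direction, with no growth condition. As an application, type I solutions never blow up on the boundary of a bounded smooth domain.

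\smallskip
\noindent{\bf Keywords.} Liouville theorem; Parabolic system; Half-space; Moving planes; Blow-up.

\smallskip
\noindent{\bf MSC2020.} 35B53, 35K58, 35B08, 35B44, 35J47.\par}

\section{Introduction and main results}

This paper deals with the nonexistence of positive ancient solutions for cyclic parabolic systems
\begin{equation}\label{P}\tag{P}
\left\{
\begin{array}{rcll}
\partial_t u_i-d_i\Delta u_i&=&f_i(u_{i+1})&\mbox{in }\ \Rp\times(-\infty,0]\\
u_i&=&0&\mbox{on }\ \partial\Rp\times(-\infty,0],\quad 1\le i\le n.
\end{array}\right.
\end{equation}
Here $\Rp=\{(x',x_N):x_N>0\}$, $N\ge1$, $n\ge2$, $d_i>0$, and indices are taken modulo $n$. Entire and stationary solutions are particular cases. The model is the Lane-Emden system
\begin{equation}\label{LE}\tag{LE}
\partial_t u-d_1\Delta u=v^p,\qquad \partial_t v-d_2\Delta v=u^q,\qquad p,q>0,\quad pq>1 .
\end{equation}

Half-space problems appear whenever a solution is rescaled near the boundary of a domain. For this reason their Liouville theorems are a basic tool for a priori bounds and blow-up analysis; see \cite{GS,PQS,QS}. For $-\Delta u=u^p$, the restrictions on $p$ in the early works \cite{GS,Dancer} were removed by Chen-Lin-Zou \cite{CLZ} for bounded solutions, and by Dupaigne-Sirakov-Souplet \cite{DSS} for monotone ones. For the stationary version of \eqref{LE}, after \cite{BM}, bounded solutions were excluded for $p,q>1$ in \cite{CLZ}. Li and Souplet then treated solutions bounded on finite strips for $p,q>1$ in \cite{LS1}, and monotone solutions for $p,q\ge1$ in \cite{LS2}. The last three works leave out the part of the superlinear range where an exponent is less than one.

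Much less is available for time-dependent solutions. For $\partial_tu-\Delta u=u^p$, bounded positive entire solutions in a half-space were excluded when $1<p<(N+1)/(N-3)_+$ by Quittner \cite{Q}, building on Pol\'a\v{c}ik-Quittner-Souplet \cite{PQS}; see also the account in \cite{ChS}. That proof reduces the problem to a Liouville theorem in $\R^{N-1}$, which is false for larger $p$. For \eqref{LE}, such a theorem follows from \cite{EH} in the Fujita range, but the energy method of \cite{Q} requires a gradient structure which \eqref{LE} lacks. We know of no earlier half-space theorem for \eqref{LE} without an upper restriction on the exponents, even for bounded solutions with $d_1=d_2$ and $p,q>1$. Here we settle the question in the whole range $pq>1$.

Our starting point is an idea of Moreira dos Santos and Nornberg \cite{MN} for elliptic systems in bounded domains. In the original form of the moving planes method \cite{GNN}, the planes are driven by the strong maximum principle and the Hopf lemma alone. These can be applied to one component at a time, and the coupling terms can be discarded because of their sign. No Lipschitz bound on the coupling is then needed. The argument relies on compactness, however. In a half-space the comparison might fail at infinity, where the solution may be small and the coefficient $pv^{p-1}$ unbounded. We rule this out by measuring the failure against concave powers of the solution. A second comparison, against convex powers, shows that a monotone solution has to grow too fast in the normal direction.

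We make the following assumptions, for each $i\in\{1,\dots,n\}$.
\begin{itemize}
\item[$(H_1)$] $f_i\in C([0,\infty))\cap C^2((0,\infty))$, $f_i(0)=0$, and $f_i>0$ in $(0,\infty)$;
\item[$(H_2)$] $sf_i'(s)\ge p_if_i(s)$ for $s>0$, where $p_i>0$ and $P:=p_1\cdots p_n>1$;
\item[$(H_3)$] $sf_i'(s)/f_i(s)$ remains bounded as $s\to0^+$.
\end{itemize}
We write $(H)$ for the three together. Only the system as a whole is required to be superlinear. Examples are $s^{p_i}$, $s^{p_i}\log(2+s)$, $s^{p_i}e^s$, and $s^{p_i}+s^r$ with $r>p_i$.

Solutions are classical, that is, $C^{2,1}$ for $x_N>0$ and continuous up to the boundary. A solution is \emph{positive} if all its components are positive for $x_N>0$. It is \emph{bounded on finite strips} if it is bounded on $\{0<x_N<R,\ t\le0\}$ for every $R>0$.

\begin{teo}\label{Tstrip}
Assume $(H)$ and let $d_1,\dots,d_n>0$ be arbitrary. Then \eqref{P} has no positive solution which is bounded on finite strips.
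\end{teo}

For pure powers and equal diffusions, monotonicity can take the place of boundedness.

\begin{teo}\label{Tmon}
Let $f_i(s)=s^{p_i}$ with $p_i>0$ and $p_1\cdots p_n>1$, and let $d_1=\dots=d_n$. Then \eqref{P} has no positive solution whose components are all nondecreasing in $x_N$.
\end{teo}

Applied to time-independent solutions, these theorems extend the results of \cite{CLZ,LS1,LS2} on the Lane-Emden system to exponents below one.

\begin{corol}\label{Cell}
Let $p,q>0$ and $pq>1$. The system $-\Delta u=v^p$, $-\Delta v=u^q$ in $\Rp$, with $u=v=0$ on $\partial\Rp$, has no positive solution which is bounded on finite strips, and none which is nondecreasing in $x_N$.
\end{corol}

Stationary solutions that are stable outside a compact set are the subject of the recent preprint \cite{CHZ}, with which this corollary may overlap. Our main concern is the time-dependent problem, and our application is to blow-up. Define $\alpha_i>0$ by
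\begin{equation}\label{alpha}
\alpha_i=\frac{2\,(1+p_i+p_ip_{i+1}+\dots+p_i\cdots p_{i+n-2})}{P-1},\qquad\mbox{so that}\quad p_i\alpha_{i+1}=\alpha_i+2 .
\end{equation}

\begin{teo}\label{Tblow}
Let $\Omega$ be a bounded smooth domain, $T<\infty$, $d_i,p_i>0$ and $p_1\cdots p_n>1$. Let $(u_1,\dots,u_n)$ be a nonnegative classical solution of
$$
\partial_tu_i-d_i\Delta u_i=u_{i+1}^{p_i}\ \mbox{ in }\Omega\times(0,T),\qquad u_i=0\ \mbox{ on }\partial\Omega\times(0,T).
$$
Assume the type I bound $u_i\le C(T-t)^{-\alpha_i/2}$ for all $i$. Then all components remain bounded in a fixed neighborhood of $\partial\Omega$ as $t\to T$.
\end{teo}

No convexity of $\Omega$ and no subcriticality are assumed. For a single equation, earlier criteria against boundary blow-up are due to Giga-Kohn \cite{GK} and Fujishima-Ishige \cite{FI}.

Section \ref{S2} fixes the notation and contains two elementary lemmas. Theorems \ref{Tstrip} and \ref{Tmon} are proved in Section \ref{S3}. In Section \ref{S4} we prove Theorem \ref{Tblow} and discuss the hypotheses.

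\section{Preliminaries and notations}\label{S2}

We assume $(H)$ throughout, and set $\LL_i=\partial_t-d_i\Delta$, $\alpha_*=\min_i\alpha_i$ and $\alpha^*=\max_i\alpha_i$. The spatial gradient is $D$, and $\partial_N=\partial_{x_N}$. For a positive function $w$,
\begin{equation}\label{log}
\LL_i\log w=\frac{\LL_iw}{w}+d_i|D\log w|^2 .
\end{equation}

By $(H_2)$, both $f_i$ and $f_i(s)/s^{p_i}$ are nondecreasing. By $(H_3)$, for every $M>0$ there is $C_M\ge1$ such that $f_i(s)\le C_Ms^{p_i}$ and $sf_i'(s)\le C_Mf_i(s)$ on $(0,M]$. In particular $f_i$ is locally H\"older continuous on $[0,\infty)$. For $0\le s'\le s\le M$ with $s>0$ we have $f_i(s')\ge (s'/s)^{C_M}f_i(s)$, and therefore
\begin{equation}\label{oneside}
f_i(s)-f_i(s')\le C_M\,\frac{f_i(s)}{s}\,(s-s')_+\qquad\mbox{for }\ 0<s\le M,\ s'\ge0 .
\end{equation}

Given a nonnegative solution $u=(u_1,\dots,u_n)$, we put $a_i=u_i^{1/\alpha_i}$. At points where all components are positive we also put
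$$
r_i=\frac{a_{i+1}}{a_i},\qquad V_i=\frac{f_i(u_{i+1})}{u_i}=\frac{\LL_iu_i}{u_i}.
$$
Since $u_{i+1}^{p_i}=a_{i+1}^{\alpha_i+2}$ by \eqref{alpha},
\begin{equation}\label{V}
V_i\le C_M\,a_i^2\,r_i^{\alpha_i+2}\qquad\mbox{wherever }\ u_{i+1}\le M .
\end{equation}
If $f_i(s)=s^{p_i}$, then \eqref{V} is an equality everywhere, with $1$ in place of $C_M$.

Problem \eqref{P} is invariant under translations in $x'$ and backward translations in $t$. Moreover, the functions
\begin{equation}\label{scale}
R^{\alpha_i}u_i(Rx,R^2t),\qquad R>0,
\end{equation}
solve \eqref{P} with the nonlinearities $R^{\alpha_i+2}f_i(R^{-\alpha_{i+1}}s)$. These satisfy $(H)$ with the same $p_i$, and they equal $f_i$ for pure powers.

We use the following standard facts; see \cite{Lieb}. By $L^p$ and Schauder estimates, nonnegative solutions are $C^{2,1}$ up to the boundary. If $u$ is positive, then $\partial_Nu_i$ is $C^{2,1}$ in the interior. If $u$ is bounded on finite strips, then any sequence of translates $u(x'+x_k',x_N,t+t_k)$, with $t_k\le0$, has a subsequence converging to a nonnegative solution of \eqref{P}, locally in $C^{2,1}$ up to the boundary.

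Next, let $E$ be a half-space or a slab, and let $w\ge0$ satisfy $\LL_iw\ge0$ in $E\times(-\infty,0]$. If $w(x_0,t_0)=0$ with $x_0\in E$, then $w\equiv0$ for $t\le t_0$ (SMP). Suppose instead that $w>0$ in $E\times(t_1,t_0]$ for some $t_1<t_0$, that $w$ is $C^1$ in $x$ up to the boundary, and that $w(x_0,t_0)=0$ with $x_0\in\partial E$. Then the inner normal derivative of $w$ at $(x_0,t_0)$ is positive (Hopf).

\begin{lem}\label{Lpos}
Let $u$ be a nonnegative solution of \eqref{P}.

{\rm(i)} If one component vanishes at $(x_0,t_0)$, with $x_0\in\Rp$, then $u\equiv0$ for $t\le t_0$.

{\rm(ii)} If $u$ is bounded and $u\not\equiv0$, then $u$ is positive.
\end{lem}

\begin{proof}
(i) If $u_j(x_0,t_0)=0$, then $u_j\equiv0$ for $t\le t_0$ by SMP. The equation for $u_j$ gives $u_{j+1}\equiv0$ for $t\le t_0$, and we go around the cycle.

(ii) Otherwise, by (i), there is $t_*<0$ such that $u\equiv0$ for $t\le t_*$ and $u$ is positive for $t>t_*$. Let $m(t)>0$ be the supremum of $\max_ia_i$ over $\Rp\times[t_*,t]$. The maximum principle for bounded functions gives $u_i\le C(t-t_*)\,m(t)^{\alpha_i+2}$ on this set, for every $i$. Hence $1\le C(t-t_*)\,m(t)^2$, which is false for $t$ close to $t_*$.
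\end{proof}

\begin{lem}\label{Lmin}
There is $C>0$ such that, for every positive solution and every ball $\overline B_1(x_0)\subset\Rp$, the minimum of $\min_ia_i$ over $\overline B_1(x_0)\times[-1,0]$ is at most $C$.
\end{lem}

\begin{proof}
Write $Q_r(\bar x,\bar t)=\overline B_r(\bar x)\times[\bar t-r^2,\bar t\,]$ and $C_1^2=\max_i2^{\alpha_i}(1+2Nd_i)/f_i(1)$. Suppose that $a_j\ge m\ge1$ in $Q_r(\bar x,\bar t)$ for all $j$, where $r=C_1/m$. Then $\LL_iu_i\ge f_i(1)m^{\alpha_i+2}$ there. Comparison with a multiple of $r^2-|x-\bar x|^2+t-\bar t$ yields
$$
u_i(\bar x,\bar t)\ge\frac{f_i(1)\,m^{\alpha_i+2}\,r^2}{1+2Nd_i}\ge(2m)^{\alpha_i}.
$$
So if all $a_j\ge m$ in $Q_R(x_0,0)$ and $R>C_1/m$, then all $a_j\ge2m$ in $Q_{R-C_1/m}(x_0,0)$. Starting from $R=1$ and $m\ge\max\{1,4C_1\}$, we could iterate forever and get $a_j(x_0,0)=\infty$.
\end{proof}

Finally, for $\lambda>0$ we set
$$
\Sigma_\lambda=\{0<x_N<\lambda,\ t\le0\},\qquad u_i^\lambda(x,t)=u_i(x',2\lambda-x_N,t),\qquad U_i^\lambda=u_i^\lambda-u_i .
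$$

\section{Proofs of the main theorems}\label{S3}

We first establish monotonicity. The use of limits of translates goes back to Dancer \cite{Dancer}; see also \cite{PQS}.

\begin{prop}\label{Pmon}
If $u$ is a positive solution of \eqref{P} which is bounded on finite strips, then $\partial_Nu_i\ge0$ for all $i$.
\end{prop}

The next lemma supplies the compactness needed to follow \cite{MN}. It says that if the comparison fails, then it fails at a point where the solution is not small.

\begin{lem}\label{Lloc}
Let $u$ be as in Proposition \ref{Pmon} and let $R>0$. There is $c>0$ with the following property. If $0<\lambda\le R$ and some $U_j^\lambda$ takes a negative value in $\Sigma_\lambda$, then there are an index $i$ and a point of $\Sigma_\lambda$ at which
$$
U_i^\lambda<0\qquad\mbox{and}\qquad a_i\ge c/\lambda .
$$
\end{lem}

\begin{proof}
Let $M$ bound all components in $\Sigma_R$. Fix $\kappa=\alpha_*/2$ and set
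$$
\theta_j=1-\kappa/\alpha_j\in(0,1),\qquad g=\cos(x_N/\lambda),\qquad G_j=u_j^{\theta_j}g^{1-\theta_j}.
$$
In $\Sigma_\lambda$ we have $1/2\le g\le1$ and $\LL_jg=d_j\lambda^{-2}g$. From \eqref{log} and the convexity of $|\cdot|^2$ we obtain
\begin{equation}\label{G}
\frac{\LL_jG_j}{G_j}\ge\theta_jV_j+(1-\theta_j)\frac{d_j}{\lambda^2},\qquad\quad \frac12\,a_j^{-\kappa}\le\frac{G_j}{u_j}\le a_j^{-\kappa}.
\end{equation}
Since $(u_j-u_j^\lambda)/G_j\le2a_j^\kappa$, the number
$$
\omega=\max_j\,\sup_{\Sigma_\lambda}\frac{u_j-u_j^\lambda}{G_j}
$$
is finite, and it is positive by assumption. Choose $i$ and $z_k=(x_k,t_k)\in\Sigma_\lambda$ along which the $i$-th quotient tends to $\omega$. Then $u_i(z_k)$ stays away from zero.

Translate by $(x_k',t_k)$ and pass to a subsequence. We obtain a nonnegative solution $v$ and a point $z=(he_N,0)$, with $h=\lim x_{k,N}$. Until the end of the proof, $a_j$, $r_j$, $V_j$ and $G_j$ refer to $v$. We have $v_i(z)>0$ and
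\begin{equation}\label{touch}
v_j-v_j^\lambda\le\omega G_j\ \mbox{ in }\Sigma_\lambda\mbox{ for all }j,\qquad (v_i-v_i^\lambda)(z)=\omega G_i(z)>0 .
\end{equation}
In particular $0<h<\lambda$. By Lemma \ref{Lpos}(i), all $v_j$ are positive for $t$ close to $0$, so \eqref{G} holds for $v$ near $z$.

The function $v_i-v_i^\lambda-\omega G_i$ has a maximum at $z$. Using \eqref{oneside} and \eqref{touch}, we get at $z$
$$
\omega\,\LL_iG_i\le f_i(v_{i+1})-f_i(v_{i+1}^\lambda)\le C_M\,f_i(v_{i+1})\,\omega\,\frac{G_{i+1}}{v_{i+1}} .
$$
We divide by $\omega G_i$ and apply \eqref{G}, which gives
$$
\theta_iV_i+(1-\theta_i)\frac{d_i}{\lambda^2}\le2C_M\,V_i\,r_i^{-\kappa}.
$$
The first term on the left shows that $r_i^\kappa\le2C_M/\theta_i$. The second one, together with \eqref{V}, then yields
$$
(1-\theta_i)\frac{d_i}{\lambda^2}\le2C_M^2\,a_i^2\,r_i^{\alpha_i+2-\kappa}\le C a_i^2,
$$
where $C$ does not depend on $\lambda$. Thus $a_i(z)\ge2c/\lambda$ for some $c>0$ independent of $\lambda$. The point $z_k$ has the required properties for large $k$.
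\end{proof}

\begin{proof}[Proof of Proposition \ref{Pmon}]
It is enough to show that $U_j^\lambda\ge0$ in $\Sigma_\lambda$ for all $j$ and all $\lambda>0$.

\smallskip
\emph{Step 1: The planes start.} Since $u$ is bounded in $\Sigma_1$, the inequality $a_i\ge c/\lambda$ of Lemma \ref{Lloc}, with $R=1$, is impossible for small $\lambda$. Hence
$$
\Lambda=\sup\{\lambda>0:\ U_j^\mu\ge0\mbox{ in }\Sigma_\mu\mbox{ for all }j\mbox{ and all }\mu\in(0,\lambda]\}
$$
is well defined and positive.

\smallskip
\emph{Step 2: The planes never stop.} Suppose $\Lambda<\infty$. By continuity $U_j^\Lambda\ge0$ in $\Sigma_\Lambda$ for all $j$. Lemma \ref{Lloc} provides $\lambda_k\downarrow\Lambda$, an index $i$, and points $(x_k,t_k)\in\Sigma_{\lambda_k}$ such that
\begin{equation}\label{fail}
U_i^{\lambda_k}(x_k,t_k)<0,\qquad \inf_k u_i(x_k,t_k)>0 .
\end{equation}
Let $v$ be a limit of the translates of $u$ by $(x_k',t_k)$, and assume $x_{k,N}\to h\in[0,\Lambda]$. Then $v_i(he_N,0)>0$. So $h>0$, and by Lemma \ref{Lpos}(i) all $v_j$ are positive for $t$ close to $0$. Also $v_j^\Lambda\ge v_j$ in $\Sigma_\Lambda$ for all $j$.

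We now argue as in \cite{MN}. Since $f_i$ is nondecreasing, $W=v_i^\Lambda-v_i\ge0$ satisfies
$$
\LL_iW=f_i(v_{i+1}^\Lambda)-f_i(v_{i+1})\ge0\qquad\mbox{in }\Sigma_\Lambda .
$$
For $t$ close to $0$ we have $W>0$ on $\{x_N=0\}$. By SMP, $W>0$ in $\Sigma_\Lambda$ for such $t$, and Hopf gives $2\partial_Nv_i=-\partial_NW>0$ at $(\Lambda e_N,0)$.

On the other hand, \eqref{fail} implies $W(he_N,0)\le0$, so that $h=\Lambda$. By \eqref{fail} and the mean value theorem, $\partial_Nu_i(\cdot,t_k)<0$ at some point between $x_k$ and its reflection. In the limit $\partial_Nv_i(\Lambda e_N,0)\le0$, a contradiction.
\end{proof}

From now on $u$ is a positive solution with $\varphi_j:=\partial_Nu_j\ge0$ for all $j$. Set
$$
\ell_j=\log a_j,\qquad y_j=\partial_N\ell_j=\frac{\varphi_j}{\alpha_ju_j}.
$$
Since $\LL_j\varphi_j=f_j'(u_{j+1})\varphi_{j+1}\ge0$ and $u_j(\cdot,t)\not\equiv0$, SMP gives $\varphi_j>0$ in the interior. Hopf, applied to $u_j$, gives $\varphi_j>0$ on the boundary. By $(H_2)$ and \eqref{alpha},
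\begin{equation}\label{jacobi}
\frac{\LL_j\varphi_j}{\varphi_j}\ge\Big(1+\frac2{\alpha_j}\Big)V_j\,\frac{y_{j+1}}{y_j}.
\end{equation}
The excess $2/\alpha_j$ is where superlinearity enters. It is also used, through integral estimates, in \cite{LS2}. We will bound $y_j$ from below by a maximum principle argument, with a cutoff in the style of Korevaar \cite{Kor}. A different quotient with $\partial_Nu$ in the denominator appears in \cite{CLZ,DSS}.

Take parameters
$$
0<\delta\le\min\Big\{\frac14,\frac{\alpha_*}2\Big\},\qquad 0\le\eps\le\eps_0:=\min\Big\{\frac{\alpha_*}{2n\alpha^*},\frac1{nP}\Big\},
$$
and define $\mu=\delta/(4\alpha^*)$, $C_0=2+1/(2\alpha_*)$, and $\sigma>0$ by $e^{-2\sigma}=(\alpha^*+1)/(\alpha^*+2)$. For $K>0$ let
$$
w_j=\delta\ell_j+\delta\eps\sum_{l=1}^n(\ell_j-\ell_l),\qquad \rho=1-x_N-\frac{|x'|^2-t}{K^2},\qquad \Phi_j=\rho^2\,\frac{e^{w_j}}{y_j}.
$$
We work in the compact set $\mathcal K=\{x_N\ge0,\ t\le0,\ \rho\ge0\}$, where $\rho\le1$, $x_N\le1$ and $|x'|\le K$.

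\begin{lem}\label{Lmax}
Assume that either $\eps=0$ or $d_1=\dots=d_n$. Let $K$ be large, depending only on $N$, $\mu$ and the $d_j$, and let $M$ bound all components of $u$ in $\mathcal K$. Then $\max_j\sup_{\mathcal K}\Phi_j$ is attained by an index $i$ at a point where $x_N>0$ and $\rho>0$. At this point there is a number $S_N\le2\alpha^*y_i$ such that
\begin{equation}\label{main}
\frac{\delta\eps}{\alpha^*}\max_jV_j+d_i\Big(\mu S_N^2+\frac1{\rho^2}\Big)\le\frac{4d_iS_N}{\rho}+C_0C_M\,e^{-2\sigma/\delta}a_i^2 .
\end{equation}
For pure powers, $C_M$ may be replaced by $1$.
\end{lem}

\begin{proof}
For each $i$ we can write
$$
w_i=\beta_i\log u_i-\sum_{j\ne i}c_j\log u_j,\qquad \beta_i=\frac{\delta(1+(n-1)\eps)}{\alpha_i},\qquad c_j=\frac{\delta\eps}{\alpha_j}.
$$
Put $m_i=\beta_i-\sum_{j\ne i}c_j$. Our choice of parameters gives
\begin{equation}\label{par}
\frac{\delta}{2\alpha^*}\le m_i\le\beta_i\le\frac{2\delta}{\alpha_i}\le1,\qquad\mbox{hence}\qquad\frac{m_i}{1+m_i}\ge\mu .
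\end{equation}
In $\mathcal K$, each $u_j$ is comparable to $x_N$ and each $\varphi_j$ has a positive minimum. So $\Phi_i=O(x_N^{1+m_i})$, and the maximum is attained as claimed. Fix the maximizing index and point. There $D\log\Phi_i=0$ and $\LL_i\log\Phi_i\ge0$.

Set $X_j=D\log u_j$, $Z=D\log\rho^2$, and
$$
S=(S',S_N)=D(\log u_i+w_i)=(1+\beta_i)X_i-\sum_{j\ne i}c_jX_j .
$$
All components are increasing in $x_N$, so $S_N\le(1+\beta_i)\alpha_iy_i\le2\alpha^*y_i$. The first order condition reads $D\log\varphi_i=S+Z$. By assumption $\LL_j=\LL_i$ whenever $c_j\ne0$. Thus \eqref{log} gives
\begin{equation}\label{split}
0\le\LL_i\log\Phi_i=I_1+d_iI_2+I_3,
\end{equation}
where
\begin{align*}
I_1&=(1+\beta_i)V_i-\sum_{j\ne i}c_jV_j-\frac{\LL_i\varphi_i}{\varphi_i},\\
I_2&=(1+\beta_i)|X_i|^2-\sum_{j\ne i}c_j|X_j|^2-|S|^2-2S\cdot Z,\qquad\quad I_3=\frac{\LL_i\rho^2}{\rho^2}.
\end{align*}

\emph{Step 1: The gradient and cutoff terms.} The vector $X_i$ is a convex combination of $S/(1+m_i)$ and the $X_j$, $j\ne i$, with weights $(1+m_i)/(1+\beta_i)$ and $c_j/(1+\beta_i)$. Hence
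$$
(1+\beta_i)|X_i|^2\le\frac{|S|^2}{1+m_i}+\sum_{j\ne i}c_j|X_j|^2 .
$$
Since $Z_N=-2/\rho$ and $|Z'|\le4/(K\rho)$, it follows from \eqref{par} that
$$
I_2\le-\mu|S|^2-2S\cdot Z\le-\mu S_N^2+\frac{4S_N}{\rho}+\frac{16}{\mu K^2\rho^2}.
$$
Moreover $|D\rho|\ge1$, so that
$$
I_3\le-\frac{2d_i}{\rho^2}+\frac{2+4(N-1)d_i}{K^2\rho}.
$$
For $K$ large we conclude that
\begin{equation}\label{I23}
d_iI_2+I_3\le d_i\Big(-\mu S_N^2+\frac{4S_N}\rho-\frac1{\rho^2}\Big).
\end{equation}

\emph{Step 2: The coupling terms.} From $\Phi_{i+1}\le\Phi_i$ we get
$$
\frac{y_{i+1}}{y_i}\ge e^{w_{i+1}-w_i}=r_i^{\,\delta(1+n\eps)} .
$$
If $r_i\ge e^{-\sigma/\delta}$, the right-hand side is at least $e^{-2\sigma}\ge(\alpha_i+1)/(\alpha_i+2)$. By \eqref{jacobi} and \eqref{par},
$$
(1+\beta_i)V_i-\frac{\LL_i\varphi_i}{\varphi_i}\le\frac{2\delta-1}{\alpha_i}V_i\le-\frac{V_i}{2\alpha_i}.
$$
If $r_i<e^{-\sigma/\delta}$, we discard $\LL_i\varphi_i\ge0$ and use \eqref{V} instead:
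$$
(1+\beta_i)V_i\le-\frac{V_i}{2\alpha_i}+C_0V_i\le-\frac{V_i}{2\alpha_i}+C_0C_Me^{-2\sigma/\delta}a_i^2 .
$$
The numbers $1/(2\alpha_i)$ and $c_j$ are at least $\delta\eps/\alpha^*$. So in both cases
$$
I_1\le-\frac{\delta\eps}{\alpha^*}\max_jV_j+C_0C_Me^{-2\sigma/\delta}a_i^2 .
$$
Together with \eqref{split} and \eqref{I23}, this proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tstrip}]
Suppose that $u$ is such a solution. It is monotone by Proposition \ref{Pmon}. We apply Lemma \ref{Lmax} with $\eps=0$. Let $M$ bound all $u_j$ and all $a_j$ in $\Sigma_1$; this number does not depend on $\delta$ or $K$. For all small $\delta$, the last term in \eqref{main} is at most $d_i/2\le d_i/(2\rho^2)$. Hence $S_N\ge1/(8\rho)$ and $y_i\ge1/(16\alpha^*)$ at the maximum point. Since $e^{w_j}=a_j^\delta$, it follows that
$$
\Phi_j\le16\alpha^*M^\delta\qquad\mbox{in }\mathcal K,\mbox{ for all }j .
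$$
We evaluate this at $(e_N/2,0)$, where $\rho=1/2$, and let $\delta\to0$. The result is
$$
y_j(e_N/2,0)\ge\frac1{64\alpha^*}.
$$

This bound depends only on the $p_j$. It therefore applies to all translates of $u$ and to their rescalings \eqref{scale}. Taking $R=2x_N$, we obtain
$$
x_N\,\partial_N\log a_j\ge\gamma:=\frac1{128\alpha^*}\qquad\mbox{in }\Rp\times(-\infty,0].
$$
Consequently $a_j(x,t)\ge x_N^\gamma\,a_j(x',1,t)$ for $x_N\ge1$. The minimum of $\min_ja_j$ over $\overline B_1(he_N)\times[-1,0]$ thus tends to infinity as $h\to\infty$, contradicting Lemma \ref{Lmin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmon}]
Suppose that $u$ is such a solution. We take $\eps=\eps_0$ and fix $\delta$ so small that $C_0e^{-2\sigma/\delta}\le\delta\eps/(2\alpha^*)$. Below, $c$ and $C$ are positive constants which do not depend on $u$.

At any point, choose $l$ such that $a_{l+1}$ is the largest of the $a_j$. Then $V_l=a_{l+1}^{\alpha_l+2}/a_l^{\alpha_l}\ge a_{l+1}^2$, and so
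\begin{equation}\label{amax}
\max_ja_j^2\le\max_jV_j .
\end{equation}
The last term of \eqref{main} can therefore be absorbed. At the maximum point we are left with
$$
\frac{\delta\eps}{2\alpha^*}\max_jV_j+d_i\Big(\mu S_N^2+\frac1{\rho^2}\Big)\le\frac{4d_iS_N}{\rho}.
$$
This gives $S_N\ge1/(4\rho)$, hence $y_i\ge1/(8\alpha^*)$. Since $4S_N/\rho-\mu S_N^2\le4/(\mu\rho^2)$, it also gives $\rho^2V_j\le C$ for all $j$.

Set $b_j=\rho a_j$. By \eqref{amax} and the identity $\rho^2V_j=b_{j+1}^{\alpha_j+2}/b_j^{\alpha_j}$,
$$
b_j\le C,\qquad b_j\ge c\,b_{j+1}^{\,1+2/\alpha_j}\qquad\mbox{for all }j .
$$
By \eqref{alpha}, $\prod_j(1+2/\alpha_j)=P$. Following the cycle from $j$ to $i$ and using $b_i\le C$, we deduce that $b_j\ge c\,b_i^P$ for every $j$. As $n\eps(P-1)<1$,
$$
\rho^\delta e^{w_i}=b_i^\delta\prod_j\Big(\frac{b_i}{b_j}\Big)^{\delta\eps}\le C\,b_i^{\,\delta(1-n\eps(P-1))}\le C .
$$
The maximum is thus at most $C\rho^{2-\delta}\le C$. In particular $y_j\ge c\,e^{w_j}$ at $(e_N/2,0)$, for all $j$.

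Let $\bar\ell=\frac1n\sum_j\ell_j$, and note that $\frac1n\sum_jw_j=\delta\bar\ell$. By Jensen's inequality, $\partial_N\bar\ell\ge c\,e^{\delta\bar\ell}$ at $(e_N/2,0)$. Applying this to the rescalings \eqref{scale} with $R=2x_N$, we find
$$
\partial_N\big(e^{-\delta\bar\ell}\,\big)\le-c\,x_N^{\delta-1}\qquad\mbox{on the half-line }\{x'=0,\ x_N>0,\ t=0\}.
$$
This is impossible, because $e^{-\delta\bar\ell}>0$ and $x_N^{\delta-1}$ is not integrable at infinity.
\end{proof}

\section{Discussion and further applications}\label{S4}

We now turn to blow-up. Theorem \ref{Tstrip} shows that a type I solution is small near the boundary, on the self-similar scale. That smallness prevents blow-up is the nondegeneracy principle of Giga and Kohn \cite{GK}; for systems with exponents greater than one, see \cite{MST}. We give a barrier proof which allows exponents below one.

\begin{proof}[Proof of Theorem \ref{Tblow}]
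Write $\tau=T-t$, so that $a_i\le M\tau^{-1/2}$ for some $M$ and all $i$.

\smallskip
\emph{Step 1: Smallness near the boundary.} We claim that, for every $K>0$ and every $i$,
\begin{equation}\label{small}
\sup\big\{\tau^{1/2}a_i(x,t):\ \dist(x,\partial\Omega)\le K\tau^{1/2}\big\}\to0\qquad\mbox{as }t\to T .
\end{equation}
Suppose this fails along a sequence $(x_k,t_k)$. Let $\xi_k\in\partial\Omega$ be nearest to $x_k$, let $R_k=(T-t_k)^{1/2}$, and let $O_k$ be an orthogonal map sending $e_N$ to the inner normal at $\xi_k$. The functions
$$
R_k^{\alpha_j}u_j(\xi_k+R_kO_kx,\ t_k+R_k^2t),\qquad t\le0,
$$
are bounded by $M^{\alpha_j}$ and solve the same system, in domains converging to $\Rp\times(-\infty,0]$. By parabolic estimates up to the boundary, a subsequence converges to a bounded nonnegative solution of \eqref{P}. Its $i$-th component is positive at some point $(he_N,0)$ with $h\le K$. By Lemma \ref{Lpos}(ii) the limit is positive, which contradicts Theorem \ref{Tstrip}.

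\smallskip
\emph{Step 2: A better rate.} Let $\nu=1/(2\alpha^*+4)$. Choose in turn $k$, $\eta$, $A>0$ such that, for all $i$,
$$
k\alpha_*\ge2M^2,\qquad 4^k\eta^2<\alpha_*\nu/2,\qquad d_i(2Nk\alpha_i+k^2\alpha_i^2)\le A\alpha_i\nu/2 .
$$
Let $\tau_0\in(0,1)$ be small, and let $\bar x\in\Omega$ satisfy $\dist(\bar x,\partial\Omega)\le\tau_0^{1/2}$. For $0<\tau\le\tau_0$ put
$$
z=\frac{|x-\bar x|^2}{A\tau},\qquad B=\eta\Big(\frac\tau{\tau_0}\Big)^{\frac12-\nu}(1+z)^k,\qquad b=\tau^{-1/2}B .
$$
We have $\partial_tz=z/\tau$, $\Delta z=2N/(A\tau)$ and $|Dz|^2=4z/(A\tau)$. Hence
\begin{equation}\label{barrier}
\frac{\tau\,\LL_i(b^{\alpha_i})}{b^{\alpha_i}}\ge\frac{\alpha_i\nu}2+k\alpha_i\frac z{1+z}>\min\{B,M\}^2 .
\end{equation}
For the last inequality we use the choice of $k$ if $z\ge1$, and $B\le2^k\eta$ if $z\le1$.

At $\tau=\tau_0$ we have $B>M$ for $|x-\bar x|\ge K_0\tau_0^{1/2}$, where $K_0$ depends only on $k,\eta,A,M$. At all other points, \eqref{small} with $K=K_0+1$ gives $\tau_0^{1/2}a_i<\eta\le B$, provided $\tau_0$ is small, independently of $\bar x$. Thus $a_i<b$ in $\overline\Omega$ at $\tau=\tau_0$, for all $i$.

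This inequality persists. Otherwise there is a first time at which some $a_i$ touches $b$, necessarily at an interior point. At that point
$$
\LL_i(b^{\alpha_i})\le\LL_iu_i=a_{i+1}^{\alpha_i+2}\le b^{\alpha_i}\,\tau^{-1}\min\{B,M\}^2,
$$
contrary to \eqref{barrier}. Evaluating at $x=\bar x$, we get $a_i(\bar x,t)\le C\tau^{-\nu}$. By the choice of $\nu$,
$$
u_i+u_{i+1}^{p_i}\le C_1\tau^{-1/2}\qquad\mbox{whenever }\ \dist(x,\partial\Omega)\le\tau_0^{1/2},\ \ 0<\tau\le\tau_0 .
$$

\emph{Step 3: Boundedness.} Let $R=\tau_0^{1/2}/2$ and $\dist(\bar x,\partial\Omega)\le R$. In $(\Omega\cap B_R(\bar x))\times[T-\tau_0,T)$ consider
$$
W=C_1R^{-2}|x-\bar x|^2\,\tau^{-1/2}+C_2\,(2-\tau^{1/2}).
$$
For $C_2$ large, independently of $\bar x$, we have $\LL_iW\ge C_1\tau^{-1/2}\ge\LL_iu_i$, and $W\ge u_i$ on the parabolic boundary. Therefore $u_i(\bar x,t)\le2C_2$ for all $t\in[T-\tau_0,T)$.
\end{proof}

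The type I assumption cannot be dropped. Del Pino, Musso and Wei \cite{DMW} constructed, for $N\ge7$ and $p=(N+1)/(N-3)$, positive type II solutions of $\partial_tu-\Delta u=u^p$ which blow up on a circle in the boundary of a nonconvex domain. The pair $(u,u)$ solves \eqref{LE} with $q=p$ and $d_1=d_2=1$.

In Theorems \ref{Tstrip} and \ref{Tmon}, the condition $P>1$ cannot be relaxed to $P\ge1$. Indeed, if $f_i(s)=s$ for all $i$, then $u_i=e^tx_N$ is a positive solution which is monotone and bounded on finite strips. The boundary is also essential. In $\R^N$ the system with pure powers has the bounded ancient solutions $u_i=C_i(1-t)^{-\alpha_i/2}$, where $\alpha_iC_i=2C_{i+1}^{p_i}$.

Equal diffusions were used only to apply $\LL_i$ to the mixed weights $w_i$ when $\eps>0$. We do not know whether Theorem \ref{Tmon} holds for unequal diffusions. We also make no claim about solutions which are neither monotone nor bounded on finite strips.

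\end{document}
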